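# Variable Selection Consistency of Gaussian Process Regression with Polynomially Many Relevant Predictors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian process (GP) regression with stochastic variable selection is known to recover the relevant predictors when their number is fixed and the regression function has an exact degree of smoothness. It is shown here that a suitably specified GP posterior needs neither condition. We use an additive GP prior, a working noise variance inflated by a power of $\log n$, and a weight that penalizes heavy-tailed functions. With independent predictors, the posterior excludes all irrelevant ones, however rough the regression function and however many predictors are relevant. It includes a relevant predictor as soon as that predictor's own effect satisfies a prior mass condition. When interactions have bounded order, it recovers about $n/\log d$ relevant predictors among $d$, which is the information-theoretic limit up to powers of $\log n$, and it estimates at a near minimax rate. In a Sobolev class with no additive structure, it recovers polynomially many predictors at sample sizes where consistent estimation is impossible. We also determine the minimax sample size for selection in this class, up to logarithms. For log-concave designs and long lengthscales the weight can be dropped.

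## 1. Introduction

In linear regression with $n$ observations and $d$ candidate predictors, the relevant predictors can be identified even when their number $s$ is of order $n/\log d$ (Wainwright, 2009). Much less is available for the nonparametric model

$$Y_i=f(X_i)+\epsilon_i,\qquad X_i\in\mathbb R^d,\quad i=1,\dots,n. \tag{1}$$

Comminges and Dalalyan (2012) showed that selection over a standard Sobolev class becomes impossible once $s$ exceeds a multiple of $\log n$. Yang and Tokdar (2015) found a similar barrier for estimation. They overcame it, for additive functions with low-order interactions, by means of an additive GP prior. Whether that prior also finds the relevant predictors has been studied numerically (Qamar and Tokdar, 2014).

The selection theory for GP priors has stayed at fixed $s$. Jiang and Tokdar (2021) proved consistency for an independent Gaussian design, when $f$ is $\beta$-smooth and essentially no smoother, and $\log d\lesssim n^{s/(2\beta+s)}$. Yang and Pati (2017) treated a fixed set of predictors through a prior anti-concentration condition; Cai (2026) surveys the area. Related results for tree ensembles are given by Liu, Ročková and Wang (2021) and Park, Kong and Kim (2025). These arguments deduce selection from accurate estimation of $f$.

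Can a GP posterior identify many relevant predictors, even when $f$ itself cannot be learned? We show that it can. Theorem 3.1 rules out false positives with no smoothness or sparsity assumption. It also gives a condition for including predictor $j$ that involves only the effect of $j$. There are two main consequences, both stated here up to powers of $\log n$.

- If each predictor interacts with a bounded number of others, a squared effect of size $(\log d)/n$ suffices. This allows $s\asymp n/\log d$ and is optimal.
- If each effect has its gradient controlled by its size, with interactions of all orders allowed, then $n\gtrsim s^{D}\log d$ suffices for squared effects of size $1/s$. Here $D$ is determined by the gradient bound. The minimax sample size is $s^{(D+1)/2}\sqrt{\log d}+s\log d$, while no fixed power of $s$ suffices for consistent estimation.

Our posterior differs from that of Jiang and Tokdar in three ways. The prior is additive, the working variance is inflated, and heavy-tailed draws are downweighted. The last change can be removed in an important case (Theorem 3.5). We have no result without the inflation.

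The proofs use neither contraction rates nor upper bounds on small ball probabilities. They rest on the fact that averaging a squared-exponential GP over some of its inputs gives another such GP. We combine this with three known ideas: exp-concavity of the square loss (Vovk, 2001), averaging over null covariates as in model-X testing (Candès et al., 2018; Grünwald, Henzi and Lardy, 2024), and comparing a region of the parameter space with a translate of it (Hoffmann, Rousseau and Schmidt-Hieber, 2015; Castillo, Schmidt-Hieber and van der Vaart, 2015).

## 2. Additive GP Regression with Stochastic Variable Selection

The pairs $(X_i,\epsilon_i)$ are independent copies of $(X,\epsilon)$, with $X\sim Q$ and $d\ge2$. We write $\|\cdot\|_q$ for the $L_q$ norm under their law and $\langle\cdot,\cdot\rangle$ for the $L_2$ inner product. Throughout, $p=8\log n$.

### 2.1 Prior specification

A *component* is a random function $x\mapsto\tau W_0(Ax_\gamma)$, where $\gamma\subset\{1,\dots,d\}$. Here $W_0$ is the centered GP with covariance $e^{-|x-x'|^2}$, or a standard normal constant if $\gamma=\emptyset$. The hyperparameters are independent, with

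1. $\Pr(\gamma)\propto\eta^{|\gamma|}1\{|\gamma|\le\bar v\}$, where $\eta=1/(dn^3)$;
2. $A$ uniform on $(0,\bar a)$ and $\tau$ uniform on $(0,1)$.

The caps satisfy $\bar v\ge1$ and $0<\bar a\le n$. Let $\pi$ denote the law of one component. Under the prior $\Pi$, the function $W$ is a sum of $K$ independent components, with $\Pi(K=k)=2^{-k-1}$ for $k\ge0$. The selected set $\Gamma$ is the union of their sets $\gamma$. Apart from the hyperpriors, this is the prior of Yang and Tokdar (2015).

Given tuning constants $\sigma$ and $b$, put $N=n/\sigma^2$ and define the posterior by

$$d\Pi_n(W)\propto L(W)\,e^{-NJ(W)}\,d\Pi(W), \tag{2}$$

$$L(W)=\exp\Big\{-\frac1{2\sigma^2}\sum_i(Y_i-W(X_i))^2\Big\},\qquad J(W)=\Big(\frac{\|W\|_p^2}{b^2}-1\Big)_+ .$$

The weight $e^{-NJ}$ equals one unless $\|W\|_p>b$. Omitting it gives the ordinary additive GP posterior with noise variance $\sigma^2$, denoted $\tilde\Pi_n$.

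### 2.2 Disconnecting selection consistency from estimation accuracy

Let $E_j$ denote conditional expectation given all coordinates except the $j$th. The *effect* of predictor $j$ and its *strength* are

$$g_j=f-E_jf,\qquad I_j=\|g_j\|_2^2 .$$

With $s$ comparable effects, $I_j$ is typically of order $1/s$, which may be far below the squared estimation error. We therefore compare each wrong draw $W$ with a modified draw, without reference to its distance from $f$.

If $W$ uses irrelevant predictors, we average it over them. Concavity shows that this does not reduce the likelihood on average, and the prior strongly prefers the result. If $W$ omits a relevant $j$, we add components that approximate part of $g_j$. The resulting gain in likelihood hardly depends on how well $W$ fits the rest of $f$.

## 3. Main Results

All statements are for $n\ge n_0$. The constants $n_0$, $c$ and $C$ depend only on those of the fixed parameters $r,\beta,\kappa,D,\Lambda,\zeta$ that occur in the statement. Everything else may vary with $n$. The constants $C_0$ and $C_1$ below are large and absolute.

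**Assumption 1 (Moments).** The error $\epsilon$ is centered and independent of $X$. Moreover $EX_j^2\le1$ for all $j$, $\ \|f\|_2,\|\epsilon\|_2\le1$, and $\|f\|_p,\|\epsilon\|_p\le b/2$.

**Assumption 2 (Tuning).** $b^2\ge C_0\log n$ and $C_0b\le\sigma\le n^{1/10}$.

For standardized sub-Gaussian responses one may take $b=\log n$ and $\sigma=\log^2n$. The errors need not be normal.

**Assumption 3 (Independent irrelevant predictors).** The function $f$ depends only on $x_S$, and $X_S$ is independent of $X_{S^c}$.

If $Q$ is a product measure, this holds for every $f$, with $S=\{j:I_j>0\}$.

To state the signal condition, define the prior cost of a function $h$ as

$$\phi(h)=-\log\max_k\Pi\big(K=k,\ \|W-h\|_p\le1/n\big).$$

Call predictor $j$ *detectable* if there are a function $h$ and a number $t>0$ such that

$$E_jh=0,\qquad \|h\|_p\le t,\qquad \langle g_j,h\rangle\ge t^2, \tag{3}$$

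$$t^2\ge C_1(b/\sigma)^2I_j,\qquad Nt^2\ge C_1\{\phi(h)+\log n\}. \tag{4}$$

Thus $h$ captures a possibly vanishing share of the effect, and the captured signal exceeds the prior cost of $h$.

**Theorem 3.1.** *Let Assumptions 1 and 2 hold.*

*(a) Under Assumption 3, $E\,\Pi_n(\Gamma\not\subset S)\le1/n$.*

*(b) If $j$ is detectable, then $E\,\Pi_n(j\notin\Gamma)\le Cn^{-3}$.*

*(c) Under Assumption 3, if $|S|\le n$ and every $j\in S$ is detectable, then $E\,\Pi_n(\Gamma\ne S)\le2/n$.*

*Proof.* Parts (a) and (b) are proved in Sections 4.2 and 4.3. Part (c) follows by a union bound. ∎

Our first application uses the following setting. We write $C^\beta$ for the Hölder space of bounded $\beta$-smooth functions on Euclidean space.

**Assumption 4 (Product design).** The measure $Q$ is a product, with $\Pr(|X_j|>x)\le2e^{-x^2/2}$ for all $j$ and $x>0$. The prior has $\bar a=n$ and $\bar v\ge r$.

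**Corollary 3.2.** *Let Assumptions 1, 2 and 4 hold, with $\sigma\ge Cb$. Suppose that $g_j$ depends on at most $r$ coordinates and $\|g_j\|_{C^\beta}\le r\sqrt{I_j}$, for some fixed $\beta>0$. Then $j$ is detectable whenever*

$$nI_j\ge C\sigma^2\{\log d+(\log n)^{2r+1}\}.$$

Take $\sigma=\log^2n$ and $I_j\asymp1/s$. Selection is then consistent for $s$ as large as $n/\log d$, divided by a power of $\log n$. Section S.3 shows that $nI_j\gtrsim\log d$ is necessary. For fixed $s$, the corollary covers, after normalization, every true function considered by Jiang and Tokdar. It needs no restriction on how smooth $f$ may be, and it allows $\log d\le n/\log^5n$.

The second application has no additive structure. Let $Q=N(0,I_d)$, and expand $f=\sum_\alpha\theta_\alpha H_\alpha$ in orthonormal Hermite polynomials, so that $g_j=\sum_{\alpha_j>0}\theta_\alpha H_\alpha$. For $\Lambda\ge1$, let $\mathcal F(s,\delta,\Lambda)$ consist of the functions $f$ that obey Assumption 1 and have at most $s$ relevant predictors, each satisfying

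$$I_j\ge\delta,\qquad \|\nabla g_j\|_2^2\le\Lambda I_j. \tag{5}$$

The class of Comminges and Dalalyan bounds only $\partial_jg_j$. Bounding the whole gradient is what removes the barrier at $s\asymp\log n$.

**Corollary 3.3.** *Let Assumptions 1 and 2 hold, with $Q=N(0,I_d)$, $\bar v\ge D$, $\bar a\ge n^{-1/(4D)}$ and $\sigma^2\ge Cb^2(\log n)^D$.*

*(a) Suppose that $k$ Hermite terms of $g_j$, each of degree at most $D$, have total squared norm at least $\kappa I_j$, with $\kappa>0$. Then $j$ is detectable if $nI_j\ge C\sigma^2(\log n)^Dk\log(nd)$.*

*(b) If $D=\lfloor\Lambda\rfloor$, $s\le n$ and $n\delta\ge C\sigma^2(\log n)^Ds^{D-1}\log(nd)$, then*

$$\sup_{f\in\mathcal F(s,\delta,\Lambda)}E\,\Pi_n(\Gamma\ne S)\le2/n .$$

Where estimation is possible, the same posterior performs it well.

**Theorem 3.4.** *Let Assumptions 1 and 2 hold. If $(\log n)/N\le\varepsilon^2\le1$ and $\Pi(\|W-f\|_p\le\varepsilon)\ge e^{-N\varepsilon^2}$, then*

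$$E\,\Pi_n(\|W-f\|_2>4\varepsilon)\le3/n.$$

*Suppose also that Assumption 4 holds and $f=\sum_{l\le k}f_l$. Let $f_l$ depend on $v_l\in[1,r]$ coordinates, with $\|f_l\|_{C^{\beta_l}}\le\lambda_l\le1$ and $\beta_l\in[1/r,r]$. Let each coordinate appear in at most $r$ terms. Then, provided it is at most one, we may take*

$$\varepsilon^2=\frac{C\sigma^2(\log n)^{2r+1}}n\sum_{l\le k}\Big\{(n\lambda_l^2)^{v_l/(2\beta_l+v_l)}+\log d\Big\}.$$

Up to logarithms, this is the minimax rate of Yang and Tokdar (2015). Next, the weight is unnecessary when the components have long lengthscales.

**Theorem 3.5.** *Let Assumptions 1 and 2 hold, and let $Q$ be log-concave. Fix $\zeta>0$, and suppose that $\bar a\le n^{-\zeta}$, $\bar v\le n^\zeta$ and $b\ge(\log n)^{\lceil3/\zeta\rceil+1}$. Then $E\,\tilde\Pi_n(\|W\|_p>b)\le2n^{-4}$, and for every event $\mathcal E$,*

$$\tilde\Pi_n(\mathcal E)\le\Pi_n(\mathcal E)+\tilde\Pi_n(\|W\|_p>b).$$

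So Theorem 3.1 holds for $\tilde\Pi_n$ with an extra error of $2n^{-4}$. Corollary 3.3 does too, on taking $\zeta=1/(4D)$ and $\bar a=n^{-\zeta}$. This posterior is conjugate given the hyperparameters, and it does not use $Q$.

The last result is the benchmark for Corollary 3.3.

**Theorem 3.6.** *Let $Q=N(0,I_d)$ and $\epsilon\sim N(0,1)$. Let $\Lambda>1$ be a non-integer, with $D=\lfloor\Lambda\rfloor$. Suppose that $b\ge(\log n)^D$, $d\ge C$, $D\le s\le\min(n,d/2)$ and $s\delta\le c$. Put*

$$\Psi=\sqrt{s^{D-1}\log d}+\log d .$$

*(a) If $n\delta\le c\Psi$, every estimator of $S$ errs with probability at least $1/2$ for some $f\in\mathcal F(s,\delta,\Lambda)$.*

*(b) If $n\delta\ge Cb^2(\log n)^{D+1}\Psi$, some estimator errs with probability at most $C(n^{-3}+d^{-3})$, uniformly over $\mathcal F(s,\delta,\Lambda)$.*

The corollaries are proved in Section 5, and Theorems 3.4–3.6 in the Supplement.

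## 4. Posterior Comparison via Averaging and Shifting

Put $B=6b$, so that $\sigma\ge4B$. Markov's inequality gives

$$\Pr(|\xi|>e\|\xi\|_q)\le e^{-q}. \tag{6}$$

In particular, $\|\xi\|_p\le2b$ implies $\Pr(|\xi|>B)\le n^{-8}$.

We also use Proposition 2.1 of Rio (2009): if $q\ge2$ and $E(\xi'\mid\xi)=0$, then

$$\|\xi+\xi'\|_q^2\le\|\xi\|_q^2+(q-1)\|\xi'\|_q^2. \tag{7}$$

For i.i.d. variables, (6) and (7) with $q=p/2$ give

$$\Pr\Big(\Big|\sum_{i\le n}(\xi_i-E\xi_i)\Big|>4\sqrt{np}\,\|\xi_1\|_{p/2}\Big)\le n^{-4}. \tag{8}$$

### 4.1 Posterior tails

Let $\mathcal G=\{K\le n,\ \|W\|_p\le2b\}$.

**Lemma 4.1.** *Let $F_W(x)\ge0$ be jointly measurable, with $\|F_W\|_p\le\|W\|_p$. Then*

$$E\,\Pi_n\big(\mathcal G^c\cup\{\max_iF_W(X_i)>B\}\big)\le Cn^{-3}.$$

*Proof.* By (8), $\sum_iY_i^2\le4n$ outside an event of probability $n^{-4}$. The draw $W=0$ then contributes at least $e^{-2N}/2$ to the normalizing constant of (2). The set $\mathcal G^c$ contributes at most $e^{-3N}+2^{-n-1}\le2e^{-3N}$. Hence $E\,\Pi_n(\mathcal G^c)\le2n^{-4}$. The same bound holds for the posterior $\Pi_{-i}$ obtained by deleting the $i$th factor of $L$.

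Let $\mathcal B_i$ be the set of $W$ with $\max\{F_W(X_i),|W(X_i)|,|Y_i|\}>B$. Since $\Pi_{-i}$ is independent of $(X_i,Y_i)$, inequality (6) gives $E\,\Pi_{-i}(\mathcal B_i)\le2n^{-4}+3n^{-8}$. The deleted factor is at most $1$ everywhere and at least $1/2$ off $\mathcal B_i$. Therefore $\Pi_n(\mathcal B_i)\le2\Pi_{-i}(\mathcal B_i)$. Now sum over $i$. ∎

### 4.2 False positives

Let $X_S$ be independent of $X_{S^c}$. Write $\bar W(x)=\int W(x_S,z)\,dQ_{S^c}(z)$, which is almost surely continuous by dominated convergence. Split $\pi=\pi_0+\pi_1$ according to whether or not $\gamma\subset S$.

**Lemma 4.2.** *The image of $\pi_1$ under $W\mapsto\bar W$ is at most $20n^{-5/2}\pi_0$, as a measure on functions. Consequently, for every measurable $G\ge0$,*

$$\int_{\Gamma\not\subset S,\ K\le n}G(\bar W)\,d\Pi\le40n^{-3/2}\int_{\Gamma\subset S}G(W)\,d\Pi .$$

*Proof.* Fix a component with $A=a$ and $\gamma=T\cup U$, where $T\subset S$, $U\subset S^c$ and $u=|U|\ge1$. Its average is a centered GP with covariance

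$$\rho\,\tau^2e^{-a^2|x_T-x'_T|^2},\qquad \rho=Ee^{-a^2|Z-Z'|^2}\le1,$$

where $Z$ and $Z'$ are independent copies of $X_U$. It is thus a component on $T$, with the same rescaling and with amplitude $\tau\sqrt\rho$.

To bound $\rho$ from below, note that $\Pr(|Z|^2\le2u)\ge1/2$. Partition $\mathbb R^u$ into cubes of side $1/n$. Those meeting the ball of radius $\sqrt{2u}$ lie in the ball of radius $2\sqrt u$, whose volume is at most $9^u$. By Cauchy–Schwarz, $Z$ and $Z'$ share a cube with probability at least $(9n)^{-u}/4$. In that case $a^2|Z-Z'|^2\le u$. Hence $\rho\ge(100n)^{-u}$.

The density of $\tau\sqrt\rho$ is at most $\rho^{-1/2}$ times that of $\tau$. Also $\Pr(\gamma=T\cup U)\le\eta^u\Pr(\gamma=T)$. Summing over $U$ bounds the image of $\pi_1$ by $\omega\pi_0$, where

$$\omega=(1+10\eta\sqrt n)^d-1\le20n^{-5/2}.$$

Finally, fix $K=k\le n$. The image of the part of the prior with $\Gamma\not\subset S$ is at most $\{(1+\omega)^k-1\}\pi_0^{*k}\le2n\omega\,\pi_0^{*k}$, where $*$ denotes convolution. ∎

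*Proof of Theorem 3.1(a).* Let $F_W(x)^p=\int|W(x_S,z)|^p\,dQ_{S^c}(z)$, and put

$$\mathcal A=\{\Gamma\not\subset S\}\cap\mathcal G\cap\{\max_iF_W(X_i)\le B\}.$$

By Lemma 4.1, it suffices to bound $\Pi_n(\mathcal A)$. Condition on all $(X_{i,S},Y_i)$, and let $E'$ denote the remaining expectation. The set $\mathcal A$ is then fixed, and the $X_{i,S^c}$ are i.i.d. with law $Q_{S^c}$. We may assume $\max_i|Y_i|\le B$, at a cost of $n^{-7}$ in probability.

Fix $W\in\mathcal A$ and $i$. Put $\psi(w)=e^{-(Y_i-w)^2/(2\sigma^2)}$ and $\bar w=\bar W(X_i)$. Then $|\bar w|\le B$ and $\psi(\bar w)\ge1/2$. Since $\sigma\ge4B$, the function $\psi$ is concave on $[-3B,3B]$, and $|\psi'|\le1/\sigma$ everywhere. For $|w|>3B$ we have $2|w-\bar w|/\sigma\le2(|w|/3B)^p$. Thus, for all real $w$,

$$\psi(w)\le\psi(\bar w)+\psi'(\bar w)(w-\bar w)+2\Big(\frac{|w|}{3B}\Big)^p .$$

Substitute $w=W(X_i)$ and take expectations. The linear term vanishes, so

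$$E'\psi(W(X_i))\le\psi(\bar w)+2\cdot3^{-p}\le(1+4n^{-8})\,\psi(\bar w).$$

Multiplying over $i$ gives $E'L(W)\le2L(\bar W)$. Also $J(\bar W)\le J(W)$, because averaging contracts $L_p(Q)$. By Lemma 4.2,

$$E'\int_{\mathcal A}Le^{-NJ}\,d\Pi\le80n^{-3/2}\int_{\Gamma\subset S}Le^{-NJ}\,d\Pi .$$

The last integral is fixed by the conditioning, and it is at most the normalizing constant of (2). Hence $E'\,\Pi_n(\mathcal A)\le80n^{-3/2}$. ∎

### 4.3 False negatives

*Proof of Theorem 3.1(b).* Write $g=g_j$, $I=I_j$ and $|u|_n^2=\sum_iu(X_i)^2$. Conditions (3) imply $t^2\le I\le1$ and $\|g-h\|_2^2\le I-t^2$. Also $\|g\|_p\le b$ and $\|g-h\|_p\le2b$.

Put $Y_i'=Y_i-g(X_i)=E_jf(X_i)+\epsilon_i$, so that $\|Y_i'\|_p\le b$. Outside an event of probability $3n^{-7}$, all of $|Y_i'|$, $|g(X_i)|$ and $|(g-h)(X_i)|$ are at most $B$. We work on that event. By Lemma 4.1, it suffices to bound the posterior mass of

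$$\mathcal A=\{j\notin\Gamma\}\cap\mathcal G\cap\{\max_i|W(X_i)|\le B\}.$$

Let $\Pi'$ be the posterior (2) computed from the responses $Y_i'$ and restricted to $\mathcal A$. Let $Z'$ be its normalizing constant. Both are measurable with respect to the $\sigma$-field $\mathcal H$ generated by all $(X_{i,-j},\epsilon_i)$. Define

$$M(u)=\int\exp\Big\{\sigma^{-2}\sum_i(W(X_i)-Y_i')u(X_i)\Big\}\,d\Pi'(W).$$

Expanding the square gives

$$\int_{\mathcal A}Le^{-NJ}\,d\Pi=Z'e^{-|g|_n^2/(2\sigma^2)}M(g). \tag{9}$$

**Step 1: the normalizing constant.** Let $k$ attain the maximum in $\phi(h)$, and put

$$\mathcal N=\Big\{W':\ K=k,\ \ \|W'-h\|_p\le1/n,\ \ \max_i|(W'-h)(X_i)|\le3/n\Big\}.$$

By (6), Fubini's theorem and Markov's inequality, $\Pi(\mathcal N)\ge e^{-\phi(h)}/2$ outside an event of probability $2n^{-7}$.

Concatenating two lists of components shows that, for $G\ge0$,

$$\int G\,d\Pi\ge\int_{\mathcal A}\int_{\mathcal N}G(W+W')\,d\Pi(W')\,d\Pi(W).$$

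Indeed, lists of lengths $m$ and $k$ have joint weight $2^{-m-k-2}$, which is less than $\Pi(K=m+k)$.

Let $W\in\mathcal A$ and $W'\in\mathcal N$. The residuals of $W+h$ are at most $3B$ in absolute value, so $L(W+W')\ge e^{-1}L(W+h)$. Since $W$ does not depend on $x_j$ and $E_jh=0$, inequality (7) gives $\|W+h\|_p^2\le\|W\|_p^2+pt^2$. It follows that

$$NJ(W+W')\le NJ(W)+Npt^2/b^2+1.$$

The normalizing constant of (2) is therefore at least

$$\tfrac12\exp\{-\phi(h)-Npt^2/b^2-2\}\ Z'e^{-|g-h|_n^2/(2\sigma^2)}M(g-h). \tag{10}$$

By Cauchy–Schwarz, $M(g-h)\ge1/M(h-g)$.

**Step 2: the gain in fit.** We have $|g|_n^2-|g-h|_n^2=\sum_i\{h(2g-h)\}(X_i)$. Each summand has mean at least $t^2$ and $L_{p/2}$ norm at most $3bt$. By (4), $nt^2\ge C_1\sigma^2\log n$, so $12bt\sqrt{np}\le nt^2/2$. Hence (8) gives, outside an event of probability $n^{-4}$,

$$|g|_n^2-|g-h|_n^2\ge nt^2/2. \tag{11}$$

**Step 3: the cross terms.** Let $u$ be $g$ or $h-g$, and put $\tilde u=u1\{|u|\le B\}$. On our event, $M(u)=M(\tilde u)$. For $|y|\le2B$ we have $|y\tilde u|/\sigma^2\le1$. The inequality $e^x\le1+x+x^2$, valid for $|x|\le1$, gives

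$$E_je^{y\tilde u/\sigma^2}\le1+w,\qquad w=\frac{2B}{\sigma^2}|E_j\tilde u|+\frac{4B^2}{\sigma^4}E_ju^2 .$$

The function $w$ does not depend on $W$. Since $E_ju=0$, we have

$$E|E_j\tilde u|\le E\big[|u|1\{|u|>B\}\big]\le Bn^{-8}.$$

Conditioning on $\mathcal H$ now yields

$$E\big[M(\tilde u)1\{\max_i|Y_i'|\le B\}\big]\le(1+Ew)^n\le\exp\{1+4N(B/\sigma)^2I\}.$$

So, outside an event of probability $n^{-3}$,

$$\log M(u)\le1+4N(B/\sigma)^2I+3\log n. \tag{12}$$

Combining (9)–(12), we find that with probability at least $1-Cn^{-3}$,

$$\log\Pi_n(\mathcal A)\le-\frac{Nt^2}4+\frac{Npt^2}{b^2}+8N\frac{B^2}{\sigma^2}I+\phi(h)+6\log n+5 .$$

For large $C_0$ and $C_1$, the second and third terms are each at most $Nt^2/16$, by Assumption 2 and (4). The second part of (4) then makes the right side at most $-3\log n$. ∎

## 5. Small Ball Probability of the Components

Only lower bounds are needed. We use the Cameron–Martin inequality (van der Vaart and van Zanten, 2008). If $W$ is centered Gaussian and $u$ lies in its reproducing kernel Hilbert space $\mathbb H$, then

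$$\Pr(\|W-u\|_p\le\varepsilon)\ge e^{-\|u\|_{\mathbb H}^2/2}\Pr(\|W\|_p\le\varepsilon). \tag{13}$$

Note also that $\pi(\gamma=V)\ge\eta^{|V|}/2$ whenever $|V|\le\bar v$.

### 5.1 Smooth functions

**Lemma 5.1.** *Let Assumption 4 hold. Let $w$ be a function of $x_V$, with $1\le v=|V|\le r$ and $\|w\|_{C^\beta}\le\lambda\le r$. For each $a\in[1,n/2]$ there is a function $u$ of $x_V$ such that*

$$\|u\|_\infty\le C\lambda,\qquad\|u-w\|_p\le C\lambda(a^{-\beta}+n^{-10}),$$

*and, for every $|z|\le1$,*

$$-\log\pi\big(\gamma=V,\ \|W-zu\|_p\le n^{-2}\big)\le C\{\log d+a^v(\log n)^{2v+1}\}.$$

*Proof.* Let $R=20\log n$ and $\Omega=[-R,R]^v$. Then $Q(x_V\notin\Omega)^{1/(2p)}\le n^{-10}$. Let $\chi$ be a smooth cutoff that equals one on $\Omega$ and vanishes off $2\Omega$. Let $\psi$ be a real Schwartz function whose Fourier transform equals one near the origin and vanishes off the unit ball.

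Take $u=a^v\psi(a\,\cdot)*(w\chi)$. The standard kernel bounds $\|u\|_\infty\le C\lambda$ and $\|u-w\chi\|_\infty\le C\lambda a^{-\beta}$ give the first two claims. Moreover $\int u^2\,dx\le CR^v$.

Condition on $\gamma=V$, $A\in[a,2a]$ and $\tau\ge1/2$, an event of probability at least $\eta^v/(4n)$. The Fourier transform of $u$ is supported in the ball of radius $a$. There the spectral density of $W$ is at least $ca^{-v}$. Hence $\|u\|_{\mathbb H}^2\le C(aR)^v$.

Lemma 4.6 of van der Vaart and van Zanten (2009) states that, for $a'\ge1$ and small $\varepsilon$,

$$-\log\Pr\Big(\sup_{[0,1]^v}|W_0(a'\,\cdot)|\le\varepsilon\Big)\le Ca'^v\log^{v+1}(a'/\varepsilon).$$

After rescaling, $\sup_\Omega|W|\le n^{-3}$ has probability at least $\exp\{-Ca^v(\log n)^{2v+1}\}$. The event $\|W\|_{2p}\le n$ has probability at least $1/2$. Both events are convex and symmetric, so they are positively correlated (Royen, 2014). On their intersection, Hölder's inequality gives $\|W\|_p\le n^{-2}$. Now apply (13). ∎

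*Proof of Corollary 3.2.* Apply the lemma to $w=g_j$, with $a$ a constant so large that $\|u-g_j\|_2\le\sqrt{I_j}/2$. Then $h_0=u-E_ju$ satisfies

$$\langle g_j,h_0\rangle=\langle g_j,u\rangle\ge I_j/2,\qquad\|h_0\|_\infty\le C'\sqrt{I_j},$$

for a constant $C'\ge1$. With $z=1/(2C'^2)$, the pair $h=zh_0$, $t=zC'\sqrt{I_j}$ satisfies (3), and $t^2\asymp I_j$.

Use one component for $zu$ and another for $-zE_ju$. Lemma 4.2, with $S=\{j\}^c$, and the contraction property of $E_j$ give

$$\pi\big(\|W+zE_ju\|_p\le n^{-2}\big)\ge\pi\big(\gamma=V,\ \|W+zu\|_p\le n^{-2}\big).$$

Hence $\phi(h)\le C\{\log d+(\log n)^{2r+1}\}$, and (4) follows. ∎

### 5.2 Hermite polynomials

For $Q=N(0,I_d)$, a polynomial $P$ of degree at most $D$ satisfies (Janson, 1997, Chapter 5)

$$\|P\|_q\le(q-1)^{D/2}\|P\|_2,\qquad q\ge2. \tag{14}$$

**Lemma 5.2.** *In the setting of Corollary 3.3, for $1\le|\alpha|\le D$ and $|z|\le1$,*

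$$-\log\pi\big(\|W-zH_\alpha\|_p\le n^{-2}\big)\le C\{\log(nd)+z^2\sqrt n\}.$$

*Proof.* Condition on $\gamma=\operatorname{supp}\alpha$, $\tau\ge1/2$ and $A=a\in[\frac12n^{-1/(4D)},n^{-1/(4D)}]$. These restrictions cost at most $C\log(nd)$. Writing $x$ for $x_\gamma$, we have

$$W=\tau\sum_\nu\xi_\nu e_\nu,\qquad e_\nu(x)=e^{-a^2|x|^2}\frac{(\sqrt2a)^{|\nu|}x^\nu}{\sqrt{\nu!}},$$

where the $\xi_\nu$ are independent standard normals. Put $m=10D$ and

$$u=zH_\alpha\,e^{-a^2|x|^2}\sum_{l<m}(a^2|x|^2)^l/l!\,.$$

Then $|u-zH_\alpha|\le|H_\alpha|(a^2|x|^2)^m$, so $\|u-zH_\alpha\|_p\le n^{-4}$. The function $u$ combines boundedly many $e_\nu$, with coefficients at most $C|z|a^{-D}$. Hence $\|u\|_{\mathbb H}^2\le Cz^2\sqrt n$.

Since $\sum_{|\nu|\ge m}e_\nu^2\le(2a^2|x|^2)^m$, the part of the series with $|\nu|\ge m$ has expected $L_p$ norm at most $n^{-5/2}(\log n)^C$. It is therefore below $n^{-2}/4$ with probability at least $1/2$. Independently, the remaining $\xi_\nu$ all lie in $[-n^{-3},n^{-3}]$ with probability at least $n^{-C}$. As $|e_\nu|\le1$, we obtain $\Pr(\|W\|_p\le n^{-2}/2)\ge n^{-C}$. Now apply (13). ∎

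*Proof of Corollary 3.3.* (a) Let $P$ be the sum of the $k$ terms. Take $h=p^{-D}P$ and $t=p^{-D/2}\|P\|_2$. Then (3) holds by (14), and $t^2\ge\kappa p^{-D}I_j$. The hypothesis implies $k\le n$. Using one component per term, Lemma 5.2 gives

$$\phi(h)\le C\{k\log(nd)+t^2\sqrt n\}.$$

Since $N\ge n^{4/5}$, condition (4) follows.

(b) We have $\|\nabla g_j\|_2^2=\sum_{\alpha_j>0}|\alpha|\theta_\alpha^2$. By (5), the terms of degree at most $D$ carry a share of $I_j$ that is at least $\kappa=1-\Lambda/(D+1)>0$. There are at most $(s+1)^{D-1}$ such terms. Apply part (a) and Theorem 3.1(c). ∎

## 6. Discussion

We have shown that a GP posterior can select predictors far outside the regime of extreme sparsity. We now examine the conditions under which it does so.

### 6.1 Independent design assumption

Theorem 3.1(b) holds for any design. Part (a) needs independence only between $X_S$ and $X_{S^c}$. For designs made of independent blocks, it therefore excludes every block that contains no relevant predictor. Some restriction is to be expected, given the hardness of conditional independence testing (Shah and Peters, 2020). Irrelevant predictors that are correlated with relevant ones are not covered.

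### 6.2 Inflated variance and tail weight

Inflating $\sigma$ amounts to using a fractional posterior (Zhang, 2006; Bhattacharya, Pati and Yang, 2019). A heuristic reason for it is that the unlearned part of $f$ acts as extra noise, which a model using the true error variance could try to explain with irrelevant predictors. We have not shown that a logarithmic inflation is necessary, and the constants in Assumption 2 are not intended as practical recommendations.

The weight in (2) depends on $Q$ and destroys conjugacy. Theorem 3.5 removes it, but only for a prior to which the rate in Theorem 3.4 does not apply.

### 6.3 Separating variable selection from estimation

Jiang and Tokdar asked whether selection and estimation should be treated as separate goals. In $\mathcal F(s,c/s,\Lambda)$, with $\Lambda>1$ and standard normal errors, they have very different sample sizes. Fix an integer $m\ge1$ and consider

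$$f=c_1s^{-1/2}\sum_{j\le s}x_j+c_2\binom s{m+1}^{-1/2}\sum_{\substack{T\subset\{1,\dots,s\}\\|T|=m+1}}\pm\prod_{j\in T}x_j .$$

These functions lie in the class when $c_2/c_1$ is small and $b$ is a sufficiently large power of $\log n$. If $n\le s^m$, changing one sign changes the law of the data by a Kullback–Leibler divergence of order $1/s$ at most. Assouad's lemma then bounds the minimax $L_2$ risk away from zero. Yet for $m>D$, $n=s^m$ and $d$ polynomial in $s$, Corollary 3.3 gives consistent selection.

For $D=1$, that corollary matches Theorem 3.6 up to logarithms. For $D\ge2$ it needs about $s^D$ observations, as does thresholding the empirical Hermite coefficients. The two-stage rule of Section S.3 needs only about $s^{(D+1)/2}$. Whether a GP posterior can attain this smaller exponent remains open.

## Supplement

### S.1 Proof of Theorem 3.4

The first part follows the usual argument for fractional posteriors. Put $\Delta=W-f$ and $\ell_W=\Delta(\Delta-2\epsilon)/(2\sigma^2)$. Then $L(W)/L(f)=\exp\{-\sum_i\ell_W(X_i,\epsilon_i)\}$.

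**Denominator.** On the ball $\|\Delta\|_p\le\varepsilon$ we have $J=0$. Let $\bar\ell$ be the average of $\ell_W$ under the prior conditioned on this ball. Then $E\bar\ell\le\varepsilon^2/(2\sigma^2)$ and $\|\bar\ell\|_{p/2}\le b\varepsilon/\sigma^2$. By Jensen's inequality and (8), the normalizing constant is at least $e^{-3N\varepsilon^2}L(f)$, outside an event of probability $n^{-4}$.

**Numerator.** Fix $W\in\mathcal G$, and let $\mathcal E$ be the event that $|W(X)|$, $|f(X)|$ and $|\epsilon|$ are all at most $B$. Then $\Pr(\mathcal E^c)\le3n^{-8}$ and $\|\ell_W\|_2\le1$. On $\mathcal E$ we have $|\ell_W|\le2B|\Delta|/\sigma^2\le1$. Therefore

$$E[e^{-\ell_W}1_{\mathcal E}]\le1-\frac{\|\Delta\|_2^2}{2\sigma^2}+\frac{4B^2\|\Delta\|_2^2}{\sigma^4}+2n^{-4}\le1-\frac{\|\Delta\|_2^2}{4\sigma^2}+2n^{-4}.$$

When $\|\Delta\|_2>4\varepsilon$, the $n$th power of this bound is at most $2e^{-4N\varepsilon^2}$. Integrate over $W$, and use Lemma 4.1 and (6) for the cases in which $W\notin\mathcal G$ or some observation violates $\mathcal E$. This gives the bound $2e^{-N\varepsilon^2}+Cn^{-3}\le3/n$.

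**Additive functions.** Since $\varepsilon\le1$, we have $k\le n$. Apply Lemma 5.1 to $f_l$, with $a_l=\max\{1,(n\lambda_l^2)^{1/(2\beta_l+v_l)}\}$. The errors $e_l=f_l-u_l$ satisfy $\|e_l\|_p^2\le Ca_l^{v_l}/n$.

The indices split into at most $r^2$ classes, within each of which the coordinate sets are disjoint. Applying (7) to each class gives

$$\Big\|\sum_l(e_l-Ee_l)\Big\|_p^2\le\frac{Cp}n\sum_la_l^{v_l}.$$

The constant $\mu=\sum_lEe_l$ satisfies $\mu^2\le C\sum_la_l^{v_l}$. A constant component falls within $n^{-2}$ of $\mu$ with probability at least $e^{-C(\mu^2+\log n)}$. Use it together with one component for each $u_l$. Then $\|W-f\|_p\le\varepsilon$, at a total prior cost of at most

$$C(\log n)^{2r+1}\sum_l(a_l^{v_l}+\log d)\le N\varepsilon^2. \qquad∎$$

### S.2 Proof of Theorem 3.5

The inequality for $\tilde\Pi_n(\mathcal E)$ holds because the weight equals one on $\{\|W\|_p\le b\}$ and is at most one elsewhere.

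For the tail bound, let $m=\lceil3/\zeta\rceil$. Carbery and Wright (2001) prove that, for log-concave $Q$ and polynomials $P$ of degree at most $m$,

$$\|P\|_q\le(Cq)^m\|P\|_2,\qquad q\ge2, \tag{15}$$

with $C$ absolute. Write $W=P+R$, where $P$ is the Taylor polynomial of degree $m$ at the origin.

**The remainder is small.** Fix the hyperparameters, with $K\le n$. Along the line $t\mapsto tx$, component $l$ is a stationary process. Its derivative of order $m+1$ has variance at most $C(A_l^2|x_{\gamma_l}|^2)^{m+1}$. Thus $R(x)$ is centered Gaussian, with variance

$$v(x)\le C\sum_l(A_l^2|x_{\gamma_l}|^2)^{m+1}.$$

Applying (15) to each coordinate gives

$$\|v\|_{p/2}\le Cn\,(p^2n^{-\zeta})^{m+1}\le n^{-2}(\log n)^C.$$

By Minkowski's inequality, $(E\|R\|_p^n)^{1/n}\le\sqrt n\,\|v\|_{p/2}^{1/2}\le1/e$. Hence

$$\Pi(\|R\|_p>1)\le2^{-n-1}+e^{-n}\le e^{-3N}.$$

**Large polynomials fit badly.** Suppose that $\|R\|_p\le1$ and $\|W\|_p>b$. By (15), $\|P\|_2\ge(b-1)/(Cp)^m$, which tends to infinity. By (15) with $q=4$ and the Paley–Zygmund inequality, $Q(|P|\ge\|P\|_2/2)\ge c_m>0$.

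Put $M^2=32/c_m$. Since $\|Y-R\|_2\le3$, for large $n$ we have $\Pr(|Y-W(X)|\ge M)\ge c_m/2$. Therefore

$$Ee^{-(Y-W(X))^2/(2\sigma^2)}\le1-\frac{c_mM^2}{8\sigma^2}=1-\frac4{\sigma^2},$$

and so $EL(W)\le e^{-4N}$.

As in Lemma 4.1, the normalizing constant of $\tilde\Pi_n$ is at least $e^{-2N}/2$, outside an event of probability $n^{-4}$. Thus

$$E\,\tilde\Pi_n(\|W\|_p>b)\le n^{-4}+4e^{-N}\le2n^{-4}. \qquad∎$$

### S.3 Proof of Theorem 3.6

**Lower bound.** Let $\iota$ be uniform on $\{s,\dots,d\}$. First take $f=\sqrt\delta(\sum_{l<s}x_l+x_\iota)$. The divergence of the data from the model without $x_\iota$ is $n\delta/2$. Fano's inequality gives the claim when $n\delta\le c\log d$. Replacing each $x_l$ by $\sin x_l$ gives the same bound in the setting of Corollary 3.2.

It remains to treat $D\ge2$ and $n\delta\le c\sqrt{s^{D-1}\log d}$. Put $k=\binom{s-1}{D-1}\ge cs^{D-1}$. Let $G_1$ and $G_2$ be independent copies of

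$$k^{-1/2}\sum_T\xi_T\prod_{l\in T}x_l,$$

where $T$ ranges over the subsets of $\{1,\dots,s-1\}$ of size $D-1$, and the $\xi_T$ are independent standard normals. Take

$$f=\lambda\sum_{l<s}x_l+\mu\{\cos(\omega x_\iota)G_1+\sin(\omega x_\iota)G_2\}.$$

With probability at least $0.9$, both $\|G_1\|_2$ and $\|G_2\|_2$ lie in a fixed interval $[c,1/c]$. On that event we can choose the constants so that $f\in\mathcal F(s,\delta,\Lambda)$:

- As $\omega\to0$, we have $I_\iota=(1+O(\omega^2))\mu^2\omega^2\|G_2\|_2^2$ and $\|\nabla g_\iota\|_2^2=(D+O(\omega^2))I_\iota$. Fix $\omega$ small, and then take $\mu^2=C\delta$. Since $\Lambda>D$, condition (5) holds for $\iota$.
- For $l<s$, we have $g_l=x_l(\lambda+F_l)$, where $F_l$ is free of $x_l$ and $\|F_l\|_2,\|\nabla F_l\|_2\le C\mu$. Also $\|\nabla g_l\|_2^2=I_l+\|\nabla F_l\|_2^2$. Taking $\lambda$ to be a large multiple of $\mu$ gives (5).
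- The norm bounds in Assumption 1 follow from $s\delta\le c$ and (14).

Given the design and $\iota$, the vector of responses is Gaussian. Its mean is free of $\iota$. Its covariance is $\Sigma=\Sigma_0+\Delta$, where $\Sigma_0$ is diagonal and $\Delta$ has zero diagonal. Because $\cos^2+\sin^2=1$, the matrix $\Sigma_0$ is free of $\iota$. Moreover $E\Delta_{ii'}^2\le\mu^4/k$.

Both $\Sigma$ and $\Sigma_0$ dominate the identity. So the divergence of $N(0,\Sigma)$ from $N(0,\Sigma_0)$ is at most

$$\tfrac12\operatorname{tr}(\Sigma_0^{-1}\Delta\Sigma^{-1}\Delta)\le\tfrac12\|\Delta\|_F^2 .$$

The mutual information between $\iota$ and the data is therefore at most $n^2\mu^4/(2k)$, a small multiple of $\log d$. By Fano's inequality, every estimator errs with probability at least $0.8$. Subtracting $0.1$ for the exceptional event proves (a).

**Upper bound.** We learn a test function on one half of the data and evaluate it on the other, as in Lundborg et al. (2024).

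For $|V|\le s$ and $j\in V$, consider the indices $\alpha$ with $\operatorname{supp}\alpha\subset V$, $\alpha_j>0$ and $|\alpha|\le D$. Let $\hat\theta_\alpha$ be the average of $YH_\alpha(X)$ over the first half. Let $\hat g_{V,j}$ be $\sum_\alpha\hat\theta_\alpha H_\alpha$, normalized to have unit $L_2$ norm.

For nonempty $U\subset V$, let $T(V,U)$ be the median-of-means estimate of $\sum_{j\in U}\langle f,\hat g_{V,j}\rangle$. It is computed from the values of $Y\sum_{j\in U}\hat g_{V,j}(X)$ on the second half, using $\lceil40|U|\log d\rceil$ blocks. The hypotheses ensure that there are enough observations.

Each $H_\alpha$ occurs in at most $D$ summands. By (14), these values therefore have conditional variance at most $Cb^2|U|$. With $m$ blocks, median-of-means is accurate to within $C\sqrt{m\cdot\text{variance}/n}$, except with probability $e^{-m/8}$ (Lugosi and Mendelson, 2019). So, except with probability $d^{-5|U|}$, the error of $T(V,U)$ is at most $\lambda|U|$, where $\lambda=Cb\sqrt{(\log d)/n}$.

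Call $V$ *certified* if $T(V,U)>\lambda|U|$ for every nonempty $U\subset V$. Let $\hat S$ be a certified set of largest size.

Suppose that $V\ne S$ and $|V|\ge|S|$. Then $U=V\setminus S$ is nonempty, and the target of $T(V,U)$ is zero. Since $|S\setminus V|\le|U|$, there are at most $d^{2u}$ such sets $V$ with $|U|=u$. With probability at least $1-Cd^{-3}$, none of them is certified.

Now take $V=S$ and $j\in S$, and let $\theta$ be the vector of the corresponding true coefficients. As in the proof of Corollary 3.3, $\rho^2=|\theta|^2\ge c\delta$. Put $\omega=bp^{(D+1)/2}$. By (7) and (14), every unit linear functional of $\hat\theta-\theta$ has $L_{p/2}$ norm at most $C\omega/\sqrt n$. Minkowski's inequality then bounds the $L_{p/2}$ norm of $|\hat\theta-\theta|$ by $C\omega\sqrt{s^{D-1}/n}$. By (6), with probability at least $1-2n^{-4}$,

$$\langle f,\hat g_{S,j}\rangle=\frac{\theta^\top\hat\theta}{|\hat\theta|}\ge\frac{\rho^2-C\rho\,\omega/\sqrt n}{\rho+C\omega\sqrt{s^{D-1}/n}}>2\lambda .$$

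The last inequality uses $n\delta\ge C\omega^2\Psi$. A union bound over $j\in S$ and $U\subset S$ shows that $S$ is certified with probability at least $1-C(n^{-3}+d^{-3})$. When both conclusions hold, $\hat S=S$. ∎
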